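\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=14cm,totalheight=20cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\GH}{\mathcal{GH}}
\newcommand{\II}{I\hspace{-0.1cm}I}
\newcommand{\db}{\bar\partial}
\newcommand{\Sp}{\Sigma_{\mathfrak p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hess}{Hess}

\title[The sandwich problem for CMC foliations]{The sandwich problem for constant mean curvature foliations of (2+1)-spacetimes with particles}
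\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A convex globally hyperbolic $(2+1)$-spacetime of constant curvature with particles is foliated by constant mean curvature surfaces. We prove that, in Minkowski and de Sitter geometry, the conformal structures of any two leaves determine the spacetime. Two conformal structures occur in this way exactly when their Teichm\"uller distance is less than an explicit function of the two mean curvatures. The same holds in anti-de Sitter geometry without particles. The main step is to show that the reduced Hamiltonian of $(2+1)$-gravity is strictly convex in the momenta.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Since the work of Mess \cite{Mess}, globally hyperbolic $(2+1)$-spacetimes of constant curvature $\Lambda\in\{0,1,-1\}$ have been studied through Teichm\"uller theory. They carry a canonical time function, whose level sets have constant mean curvature (see \cite{BBZ} and its references). Chen and Tamburelli \cite{CT} established this for convex globally hyperbolic maximal (CGHM) spacetimes with particles, that is, with cone singularities of angles less than $\pi$ along time-like lines. The conformal structures of the leaves trace a curve in the Teichm\"uller space $\T$ of a surface with $n$ marked points. Moncrief \cite{Mon1} showed that, without particles, this curve is a trajectory of a Hamiltonian system whose Hamiltonian is the area of the leaf.

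This paper treats the boundary value problem for these curves: which pairs of conformal structures are joined by a spacetime, and by how many? This is the \emph{sandwich problem} of Baierlein, Sharp and Wheeler \cite{BSW}, posed for York's boundary data, the conformal class and the mean curvature. It asks for the classical solutions that underlie the transition amplitudes of $(2+1)$-gravity (see \cite{Car}). We denote the Teichm\"uller distance by $d_\T$.

\begin{teo}\label{thm:thick}
Assume that $\Lambda\in\{0,1\}$ and $n\ge0$, or that $\Lambda=-1$ and $n=0$. Let $H_1<H_2$ be two values in the range of the mean curvature, and let $c_1,c_2\in\T$. There is a CGHM spacetime of curvature $\Lambda$ with particles of given angles, whose leaf of mean curvature $H_i$ is conformal to $c_i$ for $i=1,2$, if and only if
\begin{equation}\label{eq:cone}
 d_\T(c_1,c_2)<\frac12\int_{H_1}^{H_2}\frac{dH}{\sqrt{H^2-\Lambda}}\ .
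\end{equation}
This spacetime is unique and depends continuously on $(c_1,c_2)$.
\end{teo}

This is a simultaneous uniformisation theorem at finite times. In the flat case, (\ref{eq:cone}) asks for a quasiconformal map of dilatation less than $H_1/H_2$. The Teichm\"uller metric thus plays the role of a light cone for the dynamics. For anti-de Sitter spacetimes with particles we prove that (\ref{eq:cone}) is necessary, but we leave existence and uniqueness open.

The infinitesimal version of the problem is the \emph{conformal thin sandwich} problem \cite{York}. In dimension $3+1$ it can have several solutions \cite{PY}. In dimension $2+1$ we solve it in all cases.

\begin{teo}\label{thm:thin}
Let $\Lambda\in\{0,1,-1\}$ and $n\ge0$. Fix $H$ in the range of the mean curvature, and $c\in\T$. A vector $\xi\in T_c\T$ is the derivative at $H$ of the conformal structure of the leaves of a CGHM spacetime with particles if and only if its Teichm\"uller norm is less than $1/(2\sqrt{H^2-\Lambda})$. This spacetime is unique.
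\end{teo}

Both theorems rest on the following one, which to our knowledge is new even when $n=0$.

\begin{teo}\label{thm:convex}
For fixed conformal structure and mean curvature, the area of a leaf has positive definite Hessian as a function of the quadratic differential given by the traceless second fundamental form. Equivalently, the energy of the harmonic map from a fixed Riemann surface to a variable hyperbolic cone surface is a strictly convex function of its Hopf differential.
\end{teo}

The proof writes the Hessian as a sum of squares. Some of the squares come from an integral formula modelled on Herglotz's proof of the rigidity of convex surfaces \cite{Her}. It is suggested by the constant Gauss curvature surfaces that are parallel to the leaves \cite{CT}. Others come from a Cauchy--Schwarz inequality of the kind used by Wolpert for the Weil--Petersson curvature \cite{Wolp}.

The passage to Theorem \ref{thm:thick} depends on the geometry. In the flat case we use Moncrief's observation \cite{Mon2} that the energy of harmonic maps solves the Hamilton--Jacobi equation, and we compare differences of energies, as Tholozan does in another context \cite{Tho}. In de Sitter geometry the target of the harmonic maps has to move, and we control it in the dual hyperbolic end. In anti-de Sitter geometry we use the closest earlier result, due to Prosanov, Schlenker and Smith \cite{PSS}. They proved that a non-singular anti-de Sitter spacetime is determined, globally and infinitesimally, by the induced metrics on a future-convex and a past-convex surface.

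\subsection*{Outline of the paper}
Sections \ref{sec:back} and \ref{sec:spacetimes} contain the background on harmonic maps and on spacetimes with particles. Theorems \ref{thm:convex} and \ref{thm:thin} are proved in Section \ref{sec:convex}. Theorem \ref{thm:thick} is proved in Section \ref{sec:Mink} for Minkowski manifolds, in Section \ref{sec:dS} for de Sitter manifolds and in Section \ref{sec:AdS} for anti-de Sitter manifolds.

\section{Teichm\"uller space and metrics with cone singularities}\label{sec:back}

Let $\Sigma$ be a closed oriented surface with a set $\mathfrak p$ of $n\geq0$ marked points, and let $\Sp=\Sigma\setminus\mathfrak p$. We fix angles $\theta_i\in(0,\pi)$ such that
\[
 \chi:=\chi(\Sigma)+\sum_i\beta_i<0\ ,\qquad \beta_i=\frac{\theta_i}{2\pi}-1\in\Big(-1,-\frac12\Big)\ .
\]
All isotopies fix $\mathfrak p$. For $c\in\T$, let $\Q(c)$ be the space of meromorphic quadratic differentials with at most simple poles at $\mathfrak p$, with the norm $\|\varphi\|=\int|\varphi|$. These spaces form a vector bundle $\Q$ over $\T$. A Beltrami differential $\mu$ defines a tangent vector to $\T$, whose Teichm\"uller norm is the norm of the linear form $\psi\mapsto\Rea\int\mu\psi$ on $\Q(c)$. The least dilatation of a map from $c_1$ to $c_2$ isotopic to the identity is $e^{2d_\T(c_1,c_2)}$.

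\subsection{The Gauss equation}
A \emph{conformal cone metric} $g$ has the form $e^{2u}|z|^{2\beta_i}|dz|^2$ near the $i$-th marked point, with $u$ continuous. Since $\beta_i<-1/2$, the pointwise norm $|\varphi|_g$ of any $\varphi\in\Q(c)$ tends to $0$ at $\mathfrak p$.

\begin{prop}[{\cite{KS}, \cite[Section 3]{CT}}]\label{prop:gauss}
For every $(c,\varphi)\in\Q$ there is a unique conformal cone metric $g=g(c,\varphi)$ whose curvature is $-1+\lambda^2$, where $\lambda=|\varphi|_g$. Moreover $\lambda<1$.
\end{prop}

The conformal factor depends smoothly on $(c,\varphi)$ in the uniform norm. Indeed, choose smooth background metrics that do not depend on $c$ near $\mathfrak p$. The equation then has coefficients in $L^p$ for some $p>1$. Its linearisation is the Laplacian minus a non-negative, non-zero potential, so the implicit function theorem applies in $W^{2,p}\subset C^0$. In particular $\sup\lambda$ is continuous on $\Q$.

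We set
\[
 \A(\varphi)=\int_\Sigma dA_g\ ,\qquad J=1-\lambda^2\ ,\qquad L=-\Delta_g+2+2\lambda^2\ .
\]
The Gauss--Bonnet formula gives $\int J\,dA_g=2\pi|\chi|$. Since $0\le1-\lambda\le J$, we get
\begin{equation}\label{eq:growth}
 \|\varphi\|\le\A(\varphi)\le\|\varphi\|+2\pi|\chi|\ .
\end{equation}

\begin{lemma}\label{lm:reg}
Let $r$ be the $g$-distance to $\mathfrak p$. Let $\rho$ be a bounded function, smooth on $\Sp$, with $|\nabla\rho|=O(1/r)$. Then $Lw=\rho$ has a unique bounded solution on $\Sp$. It is continuous on $\Sigma$, and $|\nabla w|=O(r)$, $|\nabla^2w|=O(1)$. If $\rho\ge0$ is not identically zero, then $w>0$ on $\Sigma$.
\end{lemma}
\begin{proof}
Points are removable for bounded solutions. Existence, uniqueness and positivity therefore follow from the $W^{2,p}$ theory on $\Sigma$ and the strong maximum principle. Near a marked point, the Euclidean Laplacian of $w$ is $O(|z|^{2\beta_i})$, with $-2<2\beta_i<-1$. The Newtonian potential gives $|w_z|=O(|z|^{2\beta_i+1})$, that is, $|\nabla w|=O(r)$. The same bound holds for the conformal factor $u$. Schauder estimates on dyadic annuli then bound $\nabla^2w$.
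\end{proof}

We denote by $N$, $\nu=2N-1$ and $s=1-\nu$ the bounded solutions of
\begin{equation}\label{eq:lapse}
 LN=2\ ,\qquad L\nu=2J\ ,\qquad Ls=4\lambda^2\ .
\end{equation}
Thus $N,\nu>0$, and $s>0$ if $\varphi\ne0$.

\subsection{Harmonic maps}
For a cone metric $k$ of constant negative curvature, let $E(c,k)$ be the infimum of the energy $\frac12\int\tr_c(f^*k)\,dA_c$ over quasiconformal homeomorphisms $f$ isotopic to the identity. It is homogeneous of degree one in $k$, and
\begin{equation}\label{eq:qc}
 E(c_1,k)\le e^{2d_\T(c_1,c_2)}E(c_2,k)\ .
\end{equation}
Let $b=g^{-1}\Rea\varphi$, an operator with eigenvalues $\pm\lambda$, and define
\[
 h(c,\varphi)=g\big((\mathrm{Id}+b)\cdot,(\mathrm{Id}+b)\cdot\big)=(1+\lambda^2)g+2\Rea\varphi\ .
\]

\begin{prop}[\cite{Wolf,GR,Tou,CS1}]\label{prop:wolf}
The metric $h(c,\varphi)$ is hyperbolic with cone angles $\theta_i$. The identity from $c$ to $h(c,\varphi)$ is harmonic with Hopf differential $\varphi$, and minimises the energy. For fixed $c$, every isotopy class of hyperbolic metrics with these angles is obtained from a unique $\varphi\in\Q(c)$. The map $(c,\varphi)\mapsto(h(c,\varphi),h(c,-\varphi))$ is a homeomorphism onto the space of pairs of such classes.
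\end{prop}

The minimising property also follows from the Reich--Strebel inequality, as in \cite{MM}. We put
\[
 \En(\varphi)=E(c,h(c,\varphi))=\int(1+\lambda^2)\,dA_g=2\A(\varphi)-2\pi|\chi|\ .
\]
This function is even and $\En(0)=2\pi|\chi|$. We write $\En(c,\varphi)$ when $c$ varies.

\section{Spacetimes with particles}\label{sec:spacetimes}

\subsection{The constant mean curvature foliation}
We use the definitions and sign conventions of \cite{CT}. A \emph{CGHM spacetime with particles} is a Lorentzian cone-manifold $\Sigma\times\R$ of curvature $\Lambda$, singular with angles $\theta_i$ along the time-like lines $\mathfrak p\times\R$. It contains a strictly future-convex Cauchy surface orthogonal to these lines, and it is maximal with this property. We denote by $\GH$ the space of such spacetimes up to isotopy.

The shape operator is $B=-\nabla\eta$, where $\eta$ is the future unit normal, and $H=\frac12\tr B$. We set $\omega=\sqrt{H^2-\Lambda}$ and use the time $t$ defined by $dt=dH/\omega$:
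\[
\begin{array}{llll}
 \Lambda=0: & H=-e^{-t}, & \omega=e^{-t}, & t\in\R\ ;\\
 \Lambda=1: & H=-\cosh t,\quad & \omega=-\sinh t,\quad & t<0\ ;\\
 \Lambda=-1:\quad & H=\sinh t, & \omega=\cosh t, & t\in\R\ .
\end{array}
\]

\begin{teo}[\cite{CT}]\label{thm:CT}
Every $M\in\GH$ has a unique foliation by surfaces $S_t$ of constant mean curvature $H(t)$ orthogonal to the particles. Let $c_t$ be the conformal structure of $S_t$. There is $\varphi_t\in\Q(c_t)$ such that the fundamental forms of $S_t$ are
\[
 I_t=\omega^{-2}g(c_t,\varphi_t)\ ,\qquad \II_t=HI_t+\omega^{-1}\Rea\varphi_t\ .
\]
For every $t$, the map $M\mapsto(c_t,\varphi_t)$ is a homeomorphism from $\GH$ to $\Q$.
\end{teo}

For $\Lambda=0$ the last statement is \cite[Theorem 0.2]{CT}. For $\Lambda=\pm1$, the leaf $S_t$ is parallel to a surface of constant Gauss curvature whose first and third fundamental forms are multiples of $h(c_t,\pm\varphi_t)$. The statement then follows from Proposition \ref{prop:wolf} and the parametrisations of $\GH$ by such surfaces in \cite{CS1,CS2}.

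We fix $t_1<t_2$ for the rest of the paper and set
\[
 \Psi(M)=(c_{t_1},c_{t_2})\ ,\qquad \D=\{(c_1,c_2)\in\T\times\T\ |\ 2d_\T(c_1,c_2)<t_2-t_1\}\ .
\]
Theorem \ref{thm:thick} says that the continuous map $\Psi$ is a homeomorphism from $\GH$ to $\D$. The set $\D$ retracts onto the diagonal along Teichm\"uller geodesics, so it is contractible.

\subsection{Variation of the leaves}
The following weak notion of derivative is enough for our purposes, and is easy to check at the particles.

\begin{defi}
A family of cone metrics $m_t$ has \emph{first variation} $\dot m_t$ if, for every $t$ and every small $\delta$, there is a bi-Lipschitz homeomorphism isotopic to the identity that pulls $m_{t+\delta}$ back to $m_t+\delta\dot m_t+\delta R_\delta$. Here $\dot m_t$ and $R_\delta$ are required to be bounded with respect to $m_t$, locally uniformly in $t$, and $R_\delta\to0$ pointwise on $\Sp$ as $\delta\to0$.
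\end{defi}

\begin{lemma}\label{lm:leaves}
The metrics $I_t$ have first variation $-2\omega^{-1}N\II_t$.
\end{lemma}
\begin{proof}
We work on a compact interval of times. The principal curvatures $H\pm\omega\lambda$ are bounded, so the leaves have normal neighbourhoods of a uniform size. Let $\varrho$ be the signed distance to $S_t$. Its level sets are umbilical at the particles and have mean curvature $H+\omega^2(1+\lambda^2)\varrho+O(\varrho^2)$. Compare a level set with the first and the last leaf that touch it. The maximum principle holds also at the particles, where both surfaces are umbilical \cite{CT}. It shows that $|\varrho|\le C|\delta|$ on $S_{t+\delta}$.

On $S_{t+\delta}$ the Hessian of $\varrho$ is bounded by $C(1+|\nabla\varrho|^2)$, because the leaf and the level sets have bounded second fundamental forms. From any regular point, follow a geodesic in a direction close to $\nabla\varrho$; all but countably many directions avoid the cone points. Over a length $\epsilon|\nabla\varrho|/(1+|\nabla\varrho|^2)$, with $\epsilon$ small and fixed, the derivative of $\varrho$ stays above $|\nabla\varrho|/2$. Hence $|\nabla\varrho|^2\le C|\delta|$. It follows that $S_{t+\delta}$ is the normal graph over $S_t$ of a function $u$ with $|u|+|du|^2\le C|\delta|$. Its induced metric is
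\[
 I_t-2u\II_t-du^2+O(u^2)\ .
\]

On compact subsets of $\Sp$, the function $u$ has bounded second derivatives. The functions $u$ and $0$ solve the same elliptic equation for the parameters $t+\delta$ and $t$. By interior estimates, $u/\delta$ is precompact in $C^2_{loc}(\Sp)$. Every limit $f$ is a bounded solution of the linearised equation, which is $\omega Lf=2$. By Lemma \ref{lm:reg}, $f=N/\omega$. In particular $du^2/\delta\to0$ pointwise.
\end{proof}

The traceless part of the variation of $g=\omega^2I_t$ is thus $-2N\Rea\varphi_t$. By dominated convergence, $c_t$ is differentiable, and its derivative is represented by the Beltrami differential
\begin{equation}\label{eq:velocity}
 \dot c_t=-N\,\bar\varphi_t/g\ .
\end{equation}

\begin{lemma}\label{lm:energy}
Let $m_t$ and $k_t$ be families with first variations, the $k_t$ having constant negative curvature. Let $c_t$ be the conformal class of $m_t$. Then $E(c_t,k_t)$ is locally Lipschitz. For almost every $t$, its derivative is that of the energy of the minimising map $f$ at time $t$, kept fixed. It is the sum of a term $\partial_cE$, due to $\dot m_t$, and of $\partial_kE=\frac12\int\tr_c(f^*\dot k_t)\,dA_c$.
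\end{lemma}
\begin{proof}
The identifications between the times $t$ and $t+\delta$ are $(1+C|\delta|)$-bi-Lipschitz, which gives the first claim. Let $a$ be the stated derivative. Using $f$ as a competitor, dominated convergence gives
\[
 E(c_{t+\delta},k_{t+\delta})\le E(c_t,k_t)+a\delta+o(\delta)
\]
for both signs of $\delta$. So the derivative equals $a$ wherever it exists.
\end{proof}

If $m_t=I_t$ and the target is $h(c_t,\psi)$, whose traceless part is $2\Rea\psi$, then
\begin{equation}\label{eq:dcE}
 \partial_cE=4\int N\Rea(\bar\varphi_t\psi)\,dA_g\ .
\end{equation}
Here and below, tensors are written in a unitary frame of $g$, so that $\bar\varphi_t\psi$ is a function.

\section{Convexity of the area}\label{sec:convex}

We fix $c$ and $\varphi,\psi\in\Q(c)$. All integrals in this section are taken with respect to $dA_g$, where $g=g(c,\varphi)$. Let $w=v+iv'$ be the bounded solution of
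\begin{equation}\label{eq:w}
 Lw=4\bar\varphi\psi\ .
\end{equation}
By Lemma \ref{lm:reg}, all the boundary integrands that arise below from integration by parts are bounded near $\mathfrak p$. Their integrals over small circles therefore tend to $0$.

\subsection{The first and second variations}
\begin{lemma}\label{lm:variations}
We have $d\A_\varphi(\psi)=2\int N\Rea(\bar\varphi\psi)$ and
\[
 d^2\A_\varphi(\psi,\psi)\ge G:=\int2N|\psi|^2-4N\Rea(\bar\varphi\psi\bar w)+(1-NJ)|w|^2\ .
\]
\end{lemma}
\begin{proof}
Write $g(c,\varphi+\epsilon\psi)=e^xg$. The Gauss equation reads
\[
 -\tfrac12\Delta x+e^x-|\varphi+\epsilon\psi|^2e^{-x}=J\ .
\]
Differentiating at $\epsilon=0$ gives $\dot x=v$ and
\[
 \tfrac12L\ddot x=2|\psi|^2-4\Rea(\bar\varphi\psi)v-Jv^2\ .
\]
Since $LN=2$, we have $\int f=\frac12\int NLf$ for $f=\dot x$ and $f=\ddot x$. This gives the first formula, and
\[
 d^2\A_\varphi(\psi,\psi)=\int v^2+\ddot x=\int2N|\psi|^2+\Gamma(v)\ ,\qquad\Gamma(f):=\int(1-NJ)f^2-NfLf\ .
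\]
Integrating by parts and using $LN=2$ again, we find $\Gamma(f)=-\int N(|\nabla f|^2+2f^2)\le0$. Finally $G=\int2N|\psi|^2+\Gamma(v)+\Gamma(v')$.
\end{proof}

\subsection{An integral formula}
Let $\partial$ and $\db$ be the two components of the Levi-Civita connection on the powers of the canonical bundle. We normalise them so that $\Delta=4\partial\db$ on functions. The curvature of $g$ is $-J$, so on the $j$-th power
\begin{equation}\label{eq:comm}
 \db\partial-\partial\db=-jJ/2\ .
\end{equation}
We have $\db\varphi=\db\psi=0$ and $\partial\bar\varphi=0$. Define a vector field $y$, a Beltrami differential $X$ and a quadratic differential $Y$ by
\[
 y=\frac{\db w}{J}\ ,\qquad X=\db y\ ,\qquad Y=\psi-\frac{w}{2}\varphi-\partial(\varphi y)\ .
\]
Near $\mathfrak p$ we have $|y|=O(r)$, and $X$ and $Y$ are bounded.

\begin{lemma}\label{lm:herglotz}
The following identity holds:
\[
 \Pi:=\int\nu J\big(|X|^2+|Y|^2\big)=\int\nu\Big(|\psi|^2-\Rea(\bar\varphi\psi\bar w)-\frac J4|w|^2\Big)-\frac18|\nabla w|^2\ .
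\]
\end{lemma}
\begin{proof}
Equation (\ref{eq:w}) says that $\partial(Jy)=\frac14\Delta w=\frac12(1+\lambda^2)w-\bar\varphi\psi$. Since $\bar\varphi\,\partial(\varphi y)=\partial(\lambda^2y)$, it follows that
\begin{equation}\label{eq:phiY}
 \bar\varphi Y=\frac w2-\partial y\ .
\end{equation}
Apply $\db$ to (\ref{eq:phiY}) and to the definition of $Y$. Using (\ref{eq:comm}) with $j=-1$ and $j=1$, and $\db w=Jy$, we get
\begin{equation}\label{eq:closed}
 \db(\bar\varphi Y)=-\partial X\ ,\qquad\db Y=-\partial(\varphi X)\ .
\end{equation}
We split $J(|X|^2+|Y|^2)$ into the two terms
\begin{align*}
 |X|^2-|\bar\varphi Y|^2&=\bar X\,\db y+\varphi\bar Y\,\partial y-\tfrac w2\varphi\bar Y\ ,\\
 |Y|^2-|\varphi X|^2&=\bar Y\big(\psi-\tfrac w2\varphi\big)-\bar Y\,\partial(\varphi y)-\bar\varphi\bar X\,\db(\varphi y)\ .
\end{align*}
Multiply by $\nu$ and integrate by parts the derivatives of $y$ and $\varphi y$. By the conjugates of (\ref{eq:closed}), only the terms in which $\nu$ is differentiated remain. The two terms containing $\partial\nu$ cancel, and we obtain
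\[
 \Pi=\int\nu\psi\bar Y-\nu w\varphi\bar Y-\db\nu\,\db w\,\bar X\ .
\]
We integrate each of these three terms by parts. We use the definition of $Y$ in the first, (\ref{eq:phiY}) in the second, and $\bar X=\partial\bar y$ in the third:
\begin{align*}
 \int\nu\psi\bar Y&=\int\nu|\psi|^2-\tfrac12\nu\bar\varphi\psi\bar w+\db\nu\,\bar\varphi\psi\,\bar y\ ,\\
 -\int\nu w\varphi\bar Y&=\int-\tfrac12\nu|w|^2-(w\,\db\nu+\nu\,\db w)\,\bar y\ ,\\
 -\int\db\nu\,\db w\,\bar X&=\int\tfrac14(\Delta\nu\,\db w+\Delta w\,\db\nu)\,\bar y\ .
\end{align*}
By (\ref{eq:w}) and (\ref{eq:lapse}) we have $\bar\varphi\psi-w+\frac14\Delta w=-\frac12Jw$ and $\frac14\Delta\nu-\nu=-JN$. Since $J\bar y=\partial\bar w$, the sum is
\[
 \Pi=\int\nu|\psi|^2-\tfrac12\nu\bar\varphi\psi\bar w-\tfrac12\nu|w|^2-N|\db w|^2-\tfrac12w\,\db\nu\,\partial\bar w\ .
\]
The last term contributes
\[
 \tfrac12\int\nu\big(|\db w|^2+\tfrac14w\Delta\bar w\big)=\tfrac12\int\nu\big(|\db w|^2+\tfrac12(1+\lambda^2)|w|^2-w\varphi\bar\psi\big)\ .
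\]
We conclude using $\frac\nu2-N=-\frac12$ and $\int|\db w|^2=\frac14\int|\nabla w|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
The area of a leaf is $\omega^{-2}\A$, and the energy is $2\A-2\pi|\chi|$. So we have to show that $G>0$ for $\psi\neq0$. If $\varphi=0$, then $w=0$ and this is clear.

Otherwise $s>0$, and we can write $w=sZ$. We have $2N-2\nu=s$ and $2N-\nu=1$, so Lemma \ref{lm:herglotz} gives
\[
 G-2\Pi=\int s|\psi|^2-2\Rea(\bar\varphi\psi\bar w)+\frac14\Big(|\nabla w|^2+(2+2\lambda^2)|w|^2\Big)\ .
\]
Since $Ls=4\lambda^2$, the integral of the last bracket is $\int s^2|\nabla Z|^2+4s\lambda^2|Z|^2$. Therefore
\[
 G=\int2\nu J\big(|X|^2+|Y|^2\big)+s|\psi-Z\varphi|^2+\frac14s^2|\nabla Z|^2\ \ge\ 0\ .
\]

Suppose that $G=0$. Then $X=0$, so $y$ is a holomorphic vector field on $\Sp$. The bound $|y|_g=O(r)$ says that it vanishes at $\mathfrak p$. As $\chi(\Sp)<0$, we get $y=0$. Moreover $\psi=Z\varphi$, so that $0=Y=(1-s/2)\psi=N\psi$. Hence $\psi=0$.
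\end{proof}

\subsection{The thin sandwich}
\begin{proof}[Proof of Theorem \ref{thm:thin}]
By (\ref{eq:velocity}) and Lemma \ref{lm:variations}, the vector $\dot c_t$ is the linear form $-\frac12d\A_{\varphi_t}$ on $\Q(c_t)$. By Theorem \ref{thm:CT}, it is enough to show that $\varphi\mapsto d\A_\varphi$ is a bijection onto the open unit ball of the dual of $\Q(c)$.

This map is injective by strict convexity. For $\psi\ne0$, the slope of $\epsilon\mapsto\A(\varphi+\epsilon\psi)$ is strictly increasing, and it tends to $\|\psi\|$ by (\ref{eq:growth}). So $d\A_\varphi$ has norm less than $1$. Conversely, if a linear form $\ell$ has norm less than $1$, then $\A-\ell$ is proper by (\ref{eq:growth}), and $d\A=\ell$ at its minimum.
\end{proof}

Thus $c_t$ has Teichm\"uller speed less than $1/2$. This proves that $\Psi(\GH)\subset\D$ in all three geometries, with or without particles.

We record the form of convexity that we shall use. Set $m_t=\En(\varphi_t)-d\En_{\varphi_t}(\varphi_t)$. By convexity, $m_t\le\En(0)=2\pi|\chi|$.

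\begin{lemma}\label{lm:key}
Let $M\in\GH$, and let $h$ be any hyperbolic cone metric with angles $\theta_i$. At every time $t$,
\[
 E(c_t,h)+\partial_cE(c_t,h)\ge m_t\ ,
\]
with equality if and only if $h$ is isotopic to $h(c_t,-\varphi_t)$.
\end{lemma}
\begin{proof}
Write $h=h(c_t,-\psi)$. By (\ref{eq:dcE}) and Lemma \ref{lm:variations}, the left-hand side is $\En(\psi)-d\En_{\varphi_t}(\psi)$. This is a strictly convex function of $\psi$, with a critical point at $\varphi_t$.
\end{proof}

\section{The Minkowski case}\label{sec:Mink}

When $\Lambda=0$, the metric $h(c_t,-\varphi_t)$ is the third fundamental form of $S_t$. Its isotopy class $h$ does not depend on $t$ (\cite{BS}, see \cite[Section 3]{CT}).

\begin{prop}\label{prop:inj0}
The map $\Psi$ is injective.
\end{prop}
\begin{proof}
Let $M$ and $M'$ have the same image, and denote the data of $M'$ with a prime. The locally Lipschitz function
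\[
 D(t)=e^t\big[E(c_t,h')-E(c_t,h)+E(c'_t,h)-E(c'_t,h')\big]
\]
vanishes at $t_1$ and at $t_2$. If $h\ne h'$, Lemmas \ref{lm:energy} and \ref{lm:key} show that almost everywhere
\[
 D'(t)>e^t[m_t-m_t+m'_t-m'_t]=0\ ,
\]
which is impossible. So $h=h'$. Since $c_{t_1}=c'_{t_1}$, Proposition \ref{prop:wolf} gives $\varphi_{t_1}=\varphi'_{t_1}$, and $M=M'$.
\end{proof}

\begin{prop}\label{prop:proper0}
Let $d=d_\T(c_{t_1},c_{t_2})$. Then
\begin{equation}\label{eq:apriori}
 \En(\varphi_{t_2})\le\frac{2\pi|\chi|}{1-e^{2d-(t_2-t_1)}}\ .
\end{equation}
In particular $\Psi:\GH\to\D$ is proper.
\end{prop}
\begin{proof}
The derivative of $e^tE(c_t,h)$ is $e^tm_t\le2\pi|\chi|e^t$. By (\ref{eq:qc}),
\[
 e^{t_2}E(c_{t_2},h)\le e^{t_1+2d}E(c_{t_2},h)+2\pi|\chi|e^{t_2}\ ,
\]
which is (\ref{eq:apriori}). Since $2\|\varphi\|\le\En(\varphi)$, the pair $(c_{t_2},\varphi_{t_2})$ stays in a compact subset of $\Q$ when $\Psi(M)$ stays in a compact subset of $\D$.
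\end{proof}

The spaces $\GH$ and $\D$ are manifolds of the same dimension. By invariance of domain $\Psi$ is open, and by properness it is closed. As $\D$ is connected, $\Psi$ is a homeomorphism. This proves Theorem \ref{thm:thick} for $\Lambda=0$.

\section{The de Sitter case}\label{sec:dS}

Let $\Lambda=1$. The class of $h(c_t,-\varphi_t)$ now depends on $t$, and we first describe how it moves. By \cite[Section 5]{CT}, the surface at distance $\operatorname{arctanh}(e^t)$ in the past of $S_t$ has constant Gauss curvature $1-e^{-2t}$. The formulas for equidistant surfaces show that its second fundamental form is conformal to $c_t$, and that its third fundamental form is
\[
 k_t=a(t)\,h(c_t,-\varphi_t)\ ,\qquad a(t)=\frac1{1-e^{2t}}\ .
\]

By \cite{CS2}, the duals $\Sigma^*_t$ of these surfaces foliate a hyperbolic end with particles, and they move towards infinity as $t$ increases. The surface $\Sigma_t^*$ has induced metric $k_t$, and its second fundamental form $\II^*_t$ is positive definite and conformal to $c_t$. Its shape operator $B^*$ has eigenvalues $e^t(1\pm\lambda)/(1\mp\lambda)$, so that $\det B^*=e^{2t}$.

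\begin{lemma}\label{lm:dual}
The metrics $k_t$ have first variation $2f_t\II^*_t$, with $f_t\ge0$.
\end{lemma}
\begin{proof}
We repeat the proof of Lemma \ref{lm:leaves} in the hyperbolic end. Three points have to be checked.

First, Lemma \ref{lm:leaves} and (\ref{eq:growth}) show that $(c_t,\varphi_t)$ stays in a compact subset of $\Q$ on compact intervals of time. Hence $\sup\lambda$ stays away from $1$, and the principal curvatures of $\Sigma^*_t$ stay between two positive constants.

Second, along the surfaces equidistant from $\Sigma_t^*$, the logarithm of $\det B^*$ has initial derivative
\[
 \tr\big((B^*)^{-1}-B^*\big)\ge2(e^{-t}-e^t)>0\ .
\]
These surfaces are umbilical at the particles, so they serve as barriers. As before, $\Sigma^*_{t+\delta}$ is then the normal graph of a function $u$, which has the sign of $\delta$ and satisfies $|u|+|du|^2\le C|\delta|$. Its metric is $k_t+2u\II^*_t+du^2+O(u^2)$.

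Third, since $B^*$ is Codazzi with constant determinant, the linearised equation is
\[
 -\Delta_{\II^*}f+\tr\big((B^*)^{-1}-B^*\big)f=2\ .
\]
As $\II^*_t$ is a conformal cone metric, this equation has a unique bounded solution, as in Lemma \ref{lm:reg}.
\end{proof}

Set $\ell_t=2e^t\int f_t\,dA_{k_t}\ge0$.

\begin{lemma}\label{lm:target}
For every $c\in\T$ we have $\partial_kE(c,k_t)\ge\ell_t$, with equality for $c=c_t$. Moreover $\ell_t\le2\pi|\chi|\,a'(t)$.
\end{lemma}
\begin{proof}
Transport $c$ to $\Sigma^*_t$ by the harmonic map, which is a diffeomorphism of $\Sp$. By the inequality between arithmetic and geometric means,
\[
 \partial_kE(c,k_t)=\int f_t\tr_c(\II^*_t)\,dA_c\ge2\int f_t\,dA_{\II^*_t}=\ell_t\ .
\]
If $c=c_t$, the harmonic map is the identity and $\II_t^*$ is conformal to $c$, so equality holds. Finally, $\ell_t\le\int f_t\tr B^*\,dA_{k_t}$. The last integral is the derivative of the area $2\pi|\chi|a(t)$ of $k_t$.
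\end{proof}

\begin{prop}
The map $\Psi$ is injective and satisfies (\ref{eq:apriori}).
\end{prop}
\begin{proof}
Let $M,M'\in\GH$. By Lemmas \ref{lm:energy}, \ref{lm:key} and \ref{lm:target}, for almost every $t$,
\begin{equation}\label{eq:cross}
 \frac d{dt}\big[e^tE(c_t,k'_t)\big]\ge e^t\big(a(t)\,m_t+\ell'_t\big)\ ,
\end{equation}
where $\ell_t'$ is the quantity $\ell_t$ for $M'$. The inequality is strict unless $k'_t$ is isotopic to $k_t$, and it is an equality if $M'=M$. Hence
\[
 D(t)=e^t\big[E(c_t,k'_t)-E(c_t,k_t)+E(c'_t,k_t)-E(c'_t,k'_t)\big]
\]
is non-decreasing. If $\Psi(M)=\Psi(M')$, then $D$ vanishes at $t_1$ and $t_2$, so $k_t=k'_t$ for almost every $t\in[t_1,t_2]$. By continuity this holds at $t_1$, and $M=M'$ as in Proposition \ref{prop:inj0}.

For $M'=M$, the right-hand side of (\ref{eq:cross}) is at most the derivative of $2\pi|\chi|e^ta(t)$. Therefore
\[
 e^{t_2}E(c_{t_2},k_{t_2})\le e^{t_1}E(c_{t_1},k_{t_1})+2\pi|\chi|e^{t_2}a(t_2)\ .
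\]
By Lemma \ref{lm:target} and (\ref{eq:qc}),
\[
 E(c_{t_1},k_{t_1})\le E(c_{t_1},k_{t_2})\le e^{2d}E(c_{t_2},k_{t_2})\ .
\]
Since $E(c_{t_2},k_{t_2})=a(t_2)\En(\varphi_{t_2})$, we obtain (\ref{eq:apriori}).
\end{proof}

Theorem \ref{thm:thick} for $\Lambda=1$ follows as in Section \ref{sec:Mink}.

\section{The anti-de Sitter case}\label{sec:AdS}

Let $\Lambda=-1$ and $n=0$, so that all the objects are smooth. The analogue of $k_t$ now shrinks with time, and the function $D$ is no longer monotone. We show instead that $\Psi$ is a proper local diffeomorphism onto $\D$. Since $\D$ is simply connected and $\GH$ is connected, this proves Theorem \ref{thm:thick}.

\subsection{Absence of conjugate points}
We identify $\Q(c)$ with $T^*_c\T$ by the linear map $\psi\mapsto\partial_cE(c,h(c,\psi))$. In this notation, Moncrief's reduction (\cite{Mon1}, \cite[Chapter 2]{Car}) says that $(c_t,\varphi_t/2\omega)$ is a trajectory of the Hamiltonian
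\[
 \mathcal H_t(c,p)=\frac{1}{2\omega}\En(c,2\omega p)\ .
\]
In particular, the symplectic form induced on $\GH$ does not depend on $t$.

Two surfaces parallel to $S_t$ have constant Gauss curvature (\cite[Section 4]{CT}). The first lies at distance $\arctan(e^t)$ in the past of $S_t$. It is future-convex, its second fundamental form is conformal to $c_t$, and its metric is
\[
 k_t=h(c_t,\varphi_t)/(1+e^{-2t})\ .
\]
It moves to the future with normal speed $N/\omega-1/(2\omega)=\nu/(2\omega)>0$. The second lies at distance $\arctan(e^{-t})$ in the future of $S_t$. It is past-convex, with metric $h(c_t,-\varphi_t)/(1+e^{2t})$.

Fix $M\in\GH$. Let $V_t$, $F_t$ and $P_t$ be the kernels in $T_M\GH$ of the differentials of the maps $c_t$, $h(c_t,\varphi_t)$ and $h(c_t,-\varphi_t)$ from $\GH$ to $\T$. These subspaces are Lagrangian. Indeed, in the coordinates $(c,p)$ at time $t$, $V_t$ is vertical, while $F_t$ and $P_t$ are tangent to the graphs of the differentials of
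\[
 U_t=\frac1{2\omega}E(\cdot,h(c_t,\varphi_t))=e^{-t}E(\cdot,k_t)\qquad\text{and}\qquad-\frac1{2\omega}E(\cdot,h(c_t,-\varphi_t))\ .
\]

\begin{teo}[Prosanov--Schlenker--Smith \cite{PSS}]\label{thm:PSS}
An anti-de Sitter manifold $\Sigma\times[-1,1]$ with smooth, space-like, strongly convex boundary has no non-trivial first order deformation that fixes the induced metric on the boundary.
\end{teo}

Hence $F_t$ is transverse to $P_{t'}$ for all $t$ and $t'$.

We recall some facts on Lagrangian subspaces. Those transverse to a given one, $W_\infty$, form an affine space over a space of quadratic forms. Two of them are transverse exactly when their difference is non-degenerate. The triple $(W,W',W_\infty)$ is \emph{positive} if $W'-W$ is positive definite; this property is invariant under cyclic permutations. The velocity of a path $W_t$ is a quadratic form on $W_t$. If it is positive definite, the path is \emph{positive}, and it is then strictly increasing in every affine chart that contains it.

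\begin{lemma}\label{lm:positive}
The paths $V_t$ and $F_t$ are positive, and so is each triple $(F_t,V_t,P_t)$.
\end{lemma}
\begin{proof}
Relative to the Hamiltonian flow, the velocity of the vertical subspace is $\partial^2_p\mathcal H_t$. It is positive definite by Theorem \ref{thm:convex}.

With the same convention, the velocity of $F_t$ is the Hessian at $c_t$ of the function $\partial_tU_t+\mathcal H_t(\cdot,dU_t)$. We have $\mathcal H_t(\cdot,dU_t)=U_t$, so this function is $e^{-t}\partial_kE(\cdot,k_t)$. The variation $\dot k_t$ is a Riemannian metric conformal to $c_t$, namely $\nu/\omega$ times the opposite of the second fundamental form. Transport $c$ by its harmonic map to $k_t$, and let $\mu$ be its Beltrami coefficient with respect to $c_t$. Then
\[
 \partial_kE(c,k_t)=\int\frac{1+|\mu|^2}{1-|\mu|^2}\,dA_{\dot k_t}\ .
\]
The derivative of $\mu$ at $c_t$ represents the variation of $c$, so the Hessian is positive definite.

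Finally, in the chart of the subspaces transverse to $V_t$, the difference $F_t-P_t$ is a positive multiple of the Hessian at $c_t$ of $E(\cdot,h(c_t,\varphi_t))+E(\cdot,h(c_t,-\varphi_t))$. It is positive definite when $\varphi_t=0$ \cite{Tro}, and it never degenerates, by Theorem \ref{thm:PSS}. As $\GH$ is connected, $(P_t,F_t,V_t)$ is always positive.
\end{proof}

\begin{prop}
The map $\Psi$ is a local diffeomorphism.
\end{prop}
\begin{proof}
Let $t\in[t_1,t_2]$. The whole path $F$ lies in the chart of the subspaces transverse to $P_t$. In this chart $F_{t_1}\le F_t<V_t$, by Lemma \ref{lm:positive}. So $V_t$ is transverse to $F_{t_1}$.

Thus, on $[t_1,t_2]$, the positive path $V$ lies in the chart of the subspaces transverse to $F_{t_1}$. In this chart $V_{t_1}<V_{t_2}$. Therefore $\ker d\Psi=V_{t_1}\cap V_{t_2}=0$.
\end{proof}

\subsection{Properness}
The left and right metrics of $M$ do not depend on $t$. By \cite[Section 4.1]{CT}, they are
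\[
 h_\pm=h(c_t,e^{\pm i\alpha(t)}\varphi_t)\ ,\qquad\text{where }\tan(\alpha(t)/2)=e^{-t}\ .
\]

\begin{prop}
The map $\Psi:\GH\to\D$ is proper.
\end{prop}
\begin{proof}
Let $M^j$ be a diverging sequence such that $\Psi(M^j)$ converges to $(c_1,c_2)\in\T\times\T$. We show that $(c_1,c_2)\notin\D$. We have $R_j=\|\varphi^j_{t_1}\|\to\infty$. Since $\En(\varphi_t)=E(c_t,h_+)$, (\ref{eq:growth}) and (\ref{eq:qc}) show that $\|\varphi^j_{t_2}\|$ is comparable to $R_j$. After passing to a subsequence, $\varphi^j_{t_i}/R_j$ converges to a non-zero $\phi_i\in\Q(c_i)$ for $i=1,2$.

We now use Wolf's description of the degeneration of harmonic maps \cite{Wolf}. It holds locally uniformly in $c$, because
\[
 h(c,\varphi)=4(\Rea\sqrt\varphi)^2+(1-\lambda)^2g
\]
and the last term has area at most $2\pi|\chi|$. Put $\alpha_i=\alpha(t_i)$, and let $x_i+\sqrt{-1}\,y_i$ be natural coordinates for $\phi_i$. Then the length spectrum of $h^j_\pm/4R_j$ converges to that of the measured foliation
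\[
 \big|\cos(\alpha_i/2)\,dx_i\mp\sin(\alpha_i/2)\,dy_i\big|\ ,
\]
both for $i=1$ and for $i=2$.

A pair of transverse measured foliations determines the flat structure up to isotopy \cite{GM}. Hence there is a homeomorphism isotopic to the identity that satisfies
\[
 \cos(\alpha_2/2)\,x_2=\cos(\alpha_1/2)\,x_1\ ,\qquad\sin(\alpha_2/2)\,y_2=\sin(\alpha_1/2)\,y_1
\]
in natural coordinates. It is a Teichm\"uller map of dilatation $\tan(\alpha_1/2)/\tan(\alpha_2/2)=e^{t_2-t_1}$. Therefore $2d_\T(c_1,c_2)=t_2-t_1$.
\end{proof}

This completes the proof of Theorem \ref{thm:thick}.

\begin{remark}
Theorem \ref{thm:convex} holds with particles in anti-de Sitter geometry too. The main ingredient missing to extend this section to $n>0$ is the analogue of Theorem \ref{thm:PSS} for constant Gauss curvature surfaces in spacetimes with particles.
\end{remark}

\end{document}
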